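\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Inv{\mathcal{K}}
\newcommand\Tma{T_{\mathrm{max}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of scattering for the focusing NLS]
{A short proof of scattering for the focusing energy-subcritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fang, Xie and Cazenave proved that the $H^1$ solutions of the focusing,
mass-supercritical and energy-subcritical nonlinear Schr\"odinger equation
scatter below the ground state, in every dimension and without symmetry
assumptions. We give a short, direct proof of the full theorem. It rests on one
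interaction Morawetz estimate, whose error term is absorbed by Strichartz's
inequality. We need neither concentration-compactness nor the scattering
criterion of Dodson and Murphy, and all dimensions are treated alike.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large time behavior of the solutions of
\begin{equation} \label{NLS} \tag{NLS}
\begin{cases}
iu_t+\Delta u+|u|^\alpha u=0,\\
u(0)=\varphi\in H^1(\R^N),
\end{cases}
\end{equation}
where $N\ge 1$ and the power lies strictly between the mass-critical and the
energy-critical ones, that is,
\begin{equation} \label{power}
N\alpha>4,\qquad (N-2)\alpha<4 .
\end{equation}
By the local theory (see~\cite[Chapter~4]{Caz}), problem~\eqref{NLS} has a
unique maximal solution $u\in C([0,\Tma),H^1(\R^N))$, and $\Tma=\infty$ if $u$
stays bounded in $H^1(\R^N)$. The flow preserves the mass and the energy,
\begin{equation*}
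M(v)=\|v\|_{L^2}^2,\qquad
E(v)=\frac12\|\nabla v\|_{L^2}^2-\frac1{\alpha+2}\|v\|_{L^{\alpha+2}}^{\alpha+2}.
\end{equation*}
A global solution is said to scatter if, for some $u^+\in H^1(\R^N)$,
\begin{equation} \label{scat}
\lim_{t\to\infty}\|u(t)-e^{it\Delta}u^+\|_{H^1}=0 .
\end{equation}

For the opposite sign of the nonlinearity, every solution
scatters~\cite{GV1,Nak}. The interaction Morawetz estimates introduced
in~\cite{CKSTT} have since led to short proofs of this fact in all
dimensions~\cite{CGT,PV,GV2}. For~\eqref{NLS}, a restriction on $\varphi$ is
necessary. Indeed, let $Q$ be the ground state, i.e.\ the unique~\cite{Kwong}
positive, radial $H^1$ solution of $-\Delta Q+Q=Q^{\alpha+1}$. Then $e^{it}Q$ is
a global solution which does not scatter. Put
$\sigma=\frac{4-(N-2)\alpha}{N\alpha-4}>0$ and, as in Holmer and
Roudenko~\cite{HR1}, consider the set
\begin{multline} \label{well}
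\Inv=\{v\in H^1(\R^N);\ E(v)M(v)^\sigma<E(Q)M(Q)^\sigma\\
\text{and }\|\nabla v\|_{L^2}\|v\|_{L^2}^\sigma<\|\nabla Q\|_{L^2}\|Q\|_{L^2}^\sigma\}.
\end{multline}
Our purpose is to give a simple proof of the following theorem of Fang, Xie and
Cazenave~\cite[Theorem~1.1]{FXC}.

\begin{thm} \label{main}
Suppose $N\ge1$ and~\eqref{power} holds. If $\varphi\in\Inv$, then the solution
$u$ of~\eqref{NLS} is global and satisfies~\eqref{scat} for some
$u^+\in H^1(\R^N)$.
\end{thm}

The corresponding statement for negative times is obtained by applying the
theorem to $\overline\varphi$.

The case $N=3$, $\alpha=2$ is due to Holmer and Roudenko~\cite{HR2} for radial
data and to Duyckaerts, Holmer and Roudenko~\cite{DHR} for general data. For
general $N$ and $\alpha$, see also Akahori and Nawa~\cite{AN} and
Guevara~\cite{Gue}. These works rely on concentration-compactness, in the manner
of Kenig and Merle~\cite{KM}: a profile decomposition and a perturbation theory
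produce a minimal nonscattering solution, which a rigidity theorem then
excludes. Dodson and Murphy found simpler proofs, first in the radial 3D cubic
case~\cite{DM1}, then for general data when $N\ge3$ and
$\alpha=\frac4{N-1}$~\cite{DM2}. (See~\cite{Dinh} for other powers
and~\cite{ADM} for radial data in dimension two.) The proof in~\cite{DM2}, which
is the closest to ours, has three stages. An interaction Morawetz estimate, made
coercive by local Galilean transformations, shows that a certain time average is
small. Spatial localization and local smoothing convert this into smallness of
$u$ on long time intervals. Finally, a scattering criterion is proved by
applying the dispersive estimate to the remote past. This last stage uses a
decay rate which is integrable in time, hence $N\ge 3$.

The proof below keeps only the first stage, in a simpler form. We use an
interaction Morawetz functional $Z$ whose weight is convex and has a Hessian
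that is scalar up to an error $\eps$. The second property shows that $Z'$ is
coercive up to an error $O(\sqrt\eps)$, which is of course not integrable in
time. Convexity, however, shows that the same error is also
$O(\|u(t)\|_{L^{\alpha+2}}^{\alpha+2})$, uniformly in $\eps$. Since $N\alpha>4$,
the minimum of these two bounds is at most a small multiple of the integrand of
a Strichartz norm, and it can be absorbed. This gives a global space-time bound
at once. Besides the local theory and basic facts on Sobolev spaces, the only
results we quote are the non-endpoint Strichartz estimate~\eqref{Str}, the sharp
Gagliardo-Nirenberg inequality~\eqref{GN} and Pohozaev's identity~\eqref{Poh}.

Several ingredients are borrowed. The interaction identity, in a form which is
manifestly positive for convex weights, is that of Planchon and Vega~\cite{PV}.
The use of interaction estimates below the ground state, and the logarithmic
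average over scales which underlies our weight, come from Dodson~\cite{Do1,Do2}
and from~\cite{DM2}. Su and Zhao~\cite{SZ} recently combined the identity
of~\cite{PV}, a convex weight and the diamagnetic inequality to exclude a
minimal solution of the 3D focusing energy-critical equation. Morawetz errors
are commonly absorbed by means of Strichartz estimates in the study of such
minimal solutions, see e.g.~\cite{KV,SZ}. What appears to be new is the joint
use of the two error bounds, which lets the absorption work directly on the
given solution.

In Section~\ref{sProof} we deduce Theorem~\ref{main} from the results of the
later sections. Section~\ref{sEnergy} contains the consequences of the
Gagliardo-Nirenberg inequality, and Section~\ref{sCauchy} those of Strichartz's
estimate. The Morawetz estimate is established in Section~\ref{sMor}, and the
identity on which it rests is verified in the appendix (Section~\ref{sApp}).

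\medskip

{\bf Notation:}\quad We write $p'$ for the exponent conjugate to $p$. Unless a
domain is indicated, $\int$ is taken over $\R^N$ and $\iint$ over
$(x,y)\in\R^N\times\R^N$. We use the indices
\begin{gather*}
r=\alpha+2,\qquad q=\frac{4r}{N\alpha},\qquad \lambda=\frac{N\alpha}{2r}=\frac2q,\\
\theta=1-\frac4{N\alpha}=1-\frac qr,\qquad
m=\frac r\alpha\Bigl(r+\frac2{1-\lambda}\Bigr).
\end{gather*}
Assumption~\eqref{power} says exactly that $2<q<r$. In particular,
$\lambda,\theta\in(0,1)$ and $m>r$. The potential and kinetic energies of
$v\in H^1(\R^N)$ are compared with those of $Q$ through the ratios
\begin{equation*}
\Theta(v)=\frac{\|v\|_{L^r}^rM(v)^\sigma}{\|Q\|_{L^r}^rM(Q)^\sigma},\qquad
\Lambda(v)=\frac{\|\nabla v\|_{L^2}^2M(v)^\sigma}{\|\nabla Q\|_{L^2}^2M(Q)^\sigma}.
\end{equation*}
The letters $c,C,C_0,C_1,C_2$ denote positive constants which depend only on
$N$, $\alpha$ and the bounds $A$, $\omega$ appearing in the statements.
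\emph{They never depend on $\eps$, $t$ or $T$.}

\section{Scheme of the proof of Theorem~\ref{main}} \label{sProof}

We prove the theorem here, granting Lemma~\ref{trap} and
Propositions~\ref{count}, \ref{finite} and~\ref{Mor}.

Let $\varphi\in\Inv$. We may suppose $\varphi\ne0$. By Lemma~\ref{trap}, the
solution $u$ is global and there exist $A>0$ and $\omega\in(0,1)$ such that
\begin{equation} \label{hyp}
\|u(t)\|_{H^1}\le A\quad\text{and}\quad\Theta(u(t))\le\omega
\quad\text{for all }t\ge0 .
\end{equation}
Let $T>0$ and $0<\eps\le\frac12$. Strichartz's estimate implies
(Proposition~\ref{count}) that
\begin{equation} \label{est1}
\int_0^T\|u(t)\|_{L^r}^q\,dt\le C_1+C_1\int_0^T\|u(t)\|_{L^r}^m\,dt ,
\end{equation}
and the interaction Morawetz estimate (Proposition~\ref{Mor}) states that
\begin{equation} \label{est2}
\int_0^T\|u(t)\|_{L^r}^m\,dt\le
C_2e^{1/\eps}+C_2\eps^{\theta/2}\int_0^T\|u(t)\|_{L^r}^q\,dt .
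\end{equation}
All these integrals are finite, since $H^1(\R^N)\hookrightarrow L^r(\R^N)$. Fix
$\eps$ so small that $C_1C_2\eps^{\theta/2}\le\frac12$, insert~\eqref{est2}
in~\eqref{est1}, absorb the last term and let $T\to\infty$. We obtain
\begin{equation*}
\int_0^\infty\|u(t)\|_{L^r}^q\,dt\le 2C_1(1+C_2e^{1/\eps})<\infty ,
\end{equation*}
so that $u$ scatters by Proposition~\ref{finite}. \qed

\begin{rem}
The assumption $\varphi\in\Inv$ serves only to obtain~\eqref{hyp}. By
conservation of mass and energy, any nonzero solution with
$\sup_{0\le t<\Tma}\Theta(u(t))<1$ is global and satisfies~\eqref{hyp}, so it
scatters. Thus we also recover the scattering criterion obtained by
concentration-compactness in Duyckaerts and Roudenko~\cite[Section~3.2]{DR}.
\end{rem}

\section{Energy inequalities} \label{sEnergy}

The ground state achieves equality in the sharp Gagliardo-Nirenberg inequality
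\begin{equation} \label{GN}
\|v\|_{L^r}^r\le C_{\mathrm{GN}}\|v\|_{L^2}^{\frac{4-(N-2)\alpha}2}
\|\nabla v\|_{L^2}^{\frac{N\alpha}2},\qquad v\in H^1(\R^N)
\end{equation}
(see~\cite{Wei}, and~\cite{Nagy} if $N=1$), and it satisfies Pohozaev's identity
\begin{equation} \label{Poh}
\|\nabla Q\|_{L^2}^2=\lambda\|Q\|_{L^r}^r
\end{equation}
(see~\cite[Corollary~8.1.3]{Caz}). After multiplication by $M(v)^\sigma$,
inequality~\eqref{GN} becomes
\begin{equation} \label{GN2}
\Theta(v)\le\Lambda(v)^{\frac{N\alpha}4}.
\end{equation}
For $v\ne0$, this means $\Theta(v)/\Lambda(v)\le\Theta(v)^\theta$. In view
of~\eqref{Poh}, we arrive at the form of~\eqref{GN} used in~\cite{DR}:
\begin{equation} \label{GN3}
\lambda\|v\|_{L^r}^r\le\Theta(v)^\theta\|\nabla v\|_{L^2}^2,\qquad v\in H^1(\R^N).
\end{equation}
It is convenient here because $\Theta(v)$ depends only on $|v|$, and does so
monotonically. We begin with the trapping property of~\cite{HR1}.

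\begin{lem} \label{trap}
If $\varphi\in\Inv$ and $\varphi\ne0$, then the solution $u$ of~\eqref{NLS} is
global and satisfies~\eqref{hyp} for some $A>0$ and $\omega\in(0,1)$.
\end{lem}

\begin{proof}
If $\Lambda(v)\le1$, then $\Theta(v)\le\Lambda(v)\le1$ by~\eqref{GN2}. Hence
$E(v)\ge(\frac12-\frac2{N\alpha})\|\nabla v\|_{L^2}^2$ by~\eqref{GN3}, and
equality holds for $v=Q$ by~\eqref{Poh}. Thus $E(Q)>0$ and
\begin{equation*}
\Lambda(v)\le1\quad\Longrightarrow\quad
\Theta(v)\le\Lambda(v)\le\frac{E(v)M(v)^\sigma}{E(Q)M(Q)^\sigma}.
\end{equation*}
For $v=u(t)$, the last quotient is a constant $\omega<1$. The continuous,
positive function $\Lambda(u(t))$ is less than $1$ at $t=0$ and takes no value
in $(\omega,1]$. Therefore $0<\Theta(u(t))\le\Lambda(u(t))\le\omega$ on
$[0,\Tma)$. Since $M(u(t))=M(\varphi)>0$, the solution is bounded in
$H^1(\R^N)$, hence global.
\end{proof}

Next, we show that a slowly varying weight may be inserted in~\eqref{GN3}
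without altering the constant.

\begin{lem} \label{weighted}
Let $\eps,\omega\in(0,1)$ and let $w\in C^1(\R^N)$ satisfy $0\le w\le1$ and
$|\nabla w|\le\eps$. If $\|v\|_{H^1}\le A$ and $\Theta(v)\le\omega$, then
\begin{equation*}
\lambda\int w|v|^r\le\omega^\theta\int w|\nabla v|^2+C\sqrt\eps .
\end{equation*}
\end{lem}

\begin{proof}
For $0<s<1$, let $\chi_s=\min\{1,(w-s)^+/\sqrt\eps\}$. Then $0\le\chi_s\le1$ and
$|\nabla\chi_s|\le\sqrt\eps$. In particular $\Theta(\chi_sv)\le\omega$,
and~\eqref{GN3} yields
\begin{equation} \label{slice}
\lambda\int\chi_s^r|v|^r\le\omega^\theta\int|\nabla(\chi_sv)|^2
\le\omega^\theta\int\chi_s^2|\nabla v|^2+3A^2\sqrt\eps .
\end{equation}
Since $\chi_s(x)=1$ for $s\le w(x)-\sqrt\eps$ and $\chi_s(x)=0$ for $s\ge w(x)$,
we have
\begin{equation*}
\int_0^1\chi_s^r\,ds\ge w-\sqrt\eps,\qquad\int_0^1\chi_s^2\,ds\le w .
\end{equation*}
It remains to integrate~\eqref{slice} in $s$ and to use $\|v\|_{L^r}\le C$.
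\end{proof}

The last inequality is a quantitative form of a lemma of
Lions~\cite[Lemma~I.1]{Lions}.

\begin{lem} \label{cubes}
If $\|v\|_{H^1}\le A$, then
\begin{equation*}
\|v\|_{L^r}^m\le C\iint_{\{|x-y|\le1\}}|v(x)|^r|v(y)|^2 .
\end{equation*}
\end{lem}

\begin{proof}
Tile $\R^N$ by cubes $\Omega_j$ of diameter $1$, and let
$b_j=\|v\|_{L^r(\Omega_j)}$. Since $\lambda=N(\frac12-\frac1r)$, the
Gagliardo-Nirenberg inequality on a cube reads
\begin{equation*}
b_j\le C\|v\|_{L^2(\Omega_j)}^{1-\lambda}\|v\|_{H^1(\Omega_j)}^\lambda .
\end{equation*}
It implies that $\sum_jb_j^2\le C$, whence
$\|v\|_{L^r}^r=\sum_jb_j^{\alpha+2}\le C\sup_jb_j^\alpha$. It also implies that
\begin{equation*}
b_j^{r+\frac2{1-\lambda}}\le Cb_j^r\|v\|_{L^2(\Omega_j)}^2
\le C\iint_{\{|x-y|\le1\}}|v(x)|^r|v(y)|^2
\end{equation*}
for every $j$. The result follows from these two estimates and the definition
of~$m$.
\end{proof}

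\section{The Cauchy problem} \label{sCauchy}

The pair $(q,r)$ is admissible, i.e.\ $\frac2q=N(\frac12-\frac1r)$, and $q>2$.
Strichartz's estimate~\cite[Theorem~2.3.3]{Caz} asserts that if $I=[t_0,t_1]$
and $z(t)=e^{i(t-t_0)\Delta}z_0+i\int_{t_0}^te^{i(t-s)\Delta}F(s)\,ds$, then
\begin{equation} \label{Str}
\|z\|_{L^\infty(I,L^2)}+\|z\|_{L^q(I,L^r)}
\le C\|z_0\|_{L^2}+C\|F\|_{L^{q'}(I,L^{r'})},
\end{equation}
with $C$ independent of $I$. It is part of the local
theory~\cite[Section~4.4]{Caz} that the solution of~\eqref{NLS} belongs to
$L^q((0,T),W^{1,r}(\R^N))$ for all $T<\Tma$. In this section and the next, we
set
\begin{equation*}
f(t)=\|u(t)\|_{L^r}.
\end{equation*}
This function is continuous, and $f\le C$ when $\|u(t)\|_{H^1}\le A$ for all
$t$.

\begin{prop} \label{count}
If $u$ is a global solution of~\eqref{NLS} and $\|u(t)\|_{H^1}\le A$ for all
$t\ge0$, then~\eqref{est1} holds for all $T>0$.
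\end{prop}

\begin{proof}
Let $p=(r-1)q'=\frac{r-1}{q-1}\,q>q$. Since
$\||u|^\alpha u\|_{L^{r'}}=f^{r-1}$, estimate~\eqref{Str} gives
\begin{equation*}
\Bigl(\int_If^q\Bigr)^{1/q}\le CA+C\Bigl(\int_If^p\Bigr)^{1/q'}
\end{equation*}
on every compact interval $I\subset[0,\infty)$. Divide $[0,T]$ into at most
$1+\int_0^Tf^p$ intervals $I$ such that $\int_If^p\le1$. On each of them
$\int_If^q\le C_0$, so that
\begin{equation*}
\int_0^Tf^q\le C_0+C_0\int_0^Tf^p .
\end{equation*}
Define $\eta>0$ by $C_0\eta^{p-q}=\frac12$. Where $f\le\eta$, we have
$C_0f^p\le\frac12f^q$. Where $f>\eta$, we have $C_0f^p\le Cf^m$, because $f$ is
bounded. This proves~\eqref{est1}.
\end{proof}

The following fact is classical, and we recall its proof.

\begin{prop} \label{finite}
If $u$ is as in Proposition~$\ref{count}$ and $f\in L^q(0,\infty)$, then $u$
scatters.
\end{prop}

\begin{proof}
Let $a=\frac{r-2}{q-2}\,q$. Since $q<a<\infty$ and $f$ is bounded,
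$f\in L^a(0,\infty)$. Moreover $\frac1{q'}=\frac\alpha a+\frac1q$, so that by
H\"older's inequality
\begin{equation} \label{Hol}
\||u|^\alpha u\|_{L^{q'}(I,W^{1,r'})}\le C\|f\|_{L^a(I)}^\alpha\|u\|_{L^q(I,W^{1,r})}
\end{equation}
for $I=[t_0,t_1]$. Applying~\eqref{Str} to $u$ and $\nabla u$, we find
\begin{equation*}
\|u\|_{L^q(I,W^{1,r})}\le CA+C\|f\|_{L^a(t_0,\infty)}^\alpha\|u\|_{L^q(I,W^{1,r})}.
\end{equation*}
If $t_0$ is large, the last term can be absorbed for every $t_1>t_0$. Thus
$u\in L^q((0,\infty),W^{1,r})$, and $|u|^\alpha u\in L^{q'}((0,\infty),W^{1,r'})$
by~\eqref{Hol}. Using~\eqref{Str} again, we see that
\begin{equation*}
\|e^{-it\Delta}u(t)-e^{-is\Delta}u(s)\|_{H^1}
\le C\||u|^\alpha u\|_{L^{q'}((s,t),W^{1,r'})}\longrightarrow0
\end{equation*}
as $t>s\to\infty$. Hence $e^{-it\Delta}u(t)$ has a limit $u^+$ in $H^1(\R^N)$.
\end{proof}

\section{An interaction Morawetz estimate} \label{sMor}

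We now come to the main step of the proof.

\begin{prop} \label{Mor}
If $u$ is a global solution of~\eqref{NLS} which satisfies~\eqref{hyp} with
$\omega\in(0,1)$, then~\eqref{est2} holds for all $T>0$ and $0<\eps\le\frac12$.
\end{prop}

We use the identity of Planchon and Vega~\cite{PV} in the following form, which
is proved in the appendix. The variable $t$ is omitted in the integrands.

\begin{lem} \label{virial}
Let $h\in C^\infty(\R^N,\R)$ be even, with bounded derivatives of every order
$\ge1$. Given a solution $u\in C([0,T],H^1(\R^N))$ of~\eqref{NLS}, set
\begin{gather*}
Z(t)=\iint\nabla h(x-y)\cdot\im(\overline u\nabla u)(x)\,|u(y)|^2,\\
G(x,y)=\overline u(y)\nabla u(x)+u(x)\nabla\overline u(y).
\end{gather*}
Then $Z\in C^1([0,T])$ and, $\nabla^2h$ being the Hessian matrix of $h$,
\begin{equation} \label{ident}
Z'(t)=\iint\nabla^2h(x-y)\,G\cdot\overline G
-\frac\alpha r\iint\Delta h(x-y)|u(x)|^r|u(y)|^2 .
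\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition~$\ref{Mor}$]
We choose a weight, bound $Z'$ from below in two ways, and combine the two
bounds.

\medskip
\noindent{\it Step 1.}\quad The weight. Let
\begin{equation*}
h(x)=\eps\int_1^{e^{1/\eps}}\sqrt{s^2+|x|^2}\,ds,\qquad
w(x)=\eps\int_1^{e^{1/\eps}}\frac{ds}{\sqrt{s^2+|x|^2}} .
\end{equation*}
The function $h$ is convex, it satisfies the assumptions of Lemma~\ref{virial},
and $|\nabla h|\le e^{1/\eps}$. In particular, the corresponding functional $Z$
satisfies
\begin{equation} \label{Zbound}
|Z(t)|\le A^4e^{1/\eps}.
\end{equation}
The function $w$ is even, and
\begin{equation} \label{wprop}
0<w\le w(0)=1,\qquad|\nabla w|\le\eps\int_1^\infty\frac{ds}{s^2}=\eps .
\end{equation}
Furthermore,
\begin{equation*}
\nabla^2h(x)=w(x)\,\mathrm{Id}
-\eps\int_1^{e^{1/\eps}}\frac{x\otimes x}{(s^2+|x|^2)^{3/2}}\,ds,
\end{equation*}
and $\int_0^\infty|x|^2(s^2+|x|^2)^{-3/2}ds=1$ for $x\ne0$. Therefore, in the
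sense of symmetric matrices,
\begin{equation} \label{Hess}
\nabla^2h\ge0,\qquad(w-\eps)\,\mathrm{Id}\le\nabla^2h\le w\,\mathrm{Id}.
\end{equation}
Taking the trace, we obtain $\frac\alpha r\Delta h\le2\lambda w\le2$.

\medskip
\noindent{\it Step 2.}\quad A crude bound. The first integral in~\eqref{ident}
is nonnegative, since $\nabla^2h\ge0$. Discarding it, we get
\begin{equation} \label{crude}
Z'(t)\ge-2A^2f(t)^r .
\end{equation}

\medskip
\noindent{\it Step 3.}\quad A coercive bound. We claim that
\begin{equation} \label{coercive}
Z'(t)\ge cf(t)^m-C\sqrt\eps .
\end{equation}
Fix $t$ and let $v=|u(t)|$, so that $\|v\|_{H^1}\le A$ and $\Theta(v)\le\omega$.
Since $\iint|G|^2\le4A^4$, it follows from~\eqref{ident} and~\eqref{Hess} that
\begin{equation} \label{iso}
Z'(t)\ge\iint w(x-y)\bigl[|G|^2-2\lambda v(x)^rv(y)^2\bigr]-C\eps .
\end{equation}
We remove the phase of $u$ by the diamagnetic inequality. Write $u=\zeta v$ with
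$|\zeta|=1$. Then $\nabla v=\re(\overline\zeta\nabla u)$ a.e., so that
$\re[\overline\zeta(x)\zeta(y)G]=v(y)\nabla v(x)+v(x)\nabla v(y)$ and
\begin{equation*}
|G|^2\ge v(y)^2|\nabla v(x)|^2+v(x)^2|\nabla v(y)|^2
+\tfrac12\nabla(v^2)(x)\cdot\nabla(v^2)(y).
\end{equation*}
As $w$ is even, the first two terms make equal contributions to~\eqref{iso}. For
the third one, an integration by parts in $y$ and~\eqref{wprop} give
\begin{equation*}
\Bigl|\iint w(x-y)\nabla(v^2)(x)\cdot\nabla(v^2)(y)\Bigr|
\le\eps\|\nabla(v^2)\|_{L^1}\|v^2\|_{L^1}\le2A^4\eps .
\end{equation*}
Consequently,
\begin{equation*}
Z'(t)\ge2\int v(y)^2\Bigl(\int w(x-y)\bigl[|\nabla v(x)|^2-\lambda v(x)^r\bigr]dx\Bigr)dy-C\eps .
\end{equation*}
For each $y$, we apply Lemma~\ref{weighted} with the weight $w(\cdot-y)$, and we
deduce that
\begin{equation*}
Z'(t)\ge2\lambda(\omega^{-\theta}-1)\iint w(x-y)v(x)^rv(y)^2-C\sqrt\eps .
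\end{equation*}
Here $\omega^{-\theta}>1$, and $w\ge1-\eps\ge\frac12$ on the unit ball
by~\eqref{wprop}. Thus~\eqref{coercive} follows from Lemma~\ref{cubes}.

\medskip
\noindent{\it Step 4.}\quad Conclusion. Since $f$ is bounded and $m>r$, we have
$f^m\le Cf^r$. Hence \eqref{crude} and~\eqref{coercive} together show that
\begin{equation*}
cf^m-Z'\le C\min\{\sqrt\eps,f^r\}\le C(\sqrt\eps)^\theta(f^r)^{1-\theta}
=C\eps^{\theta/2}f^q .
\end{equation*}
Integrating over $(0,T)$ and using~\eqref{Zbound}, we obtain~\eqref{est2}.
\end{proof}

\section{Appendix: the interaction identity} \label{sApp}

We derive~\eqref{ident} from the local conservation laws, as
in~\cite{PV,GV2}. Repeated indices $j,k$ are summed from $1$ to $N$.

\begin{proof}[Proof of Lemma~$\ref{virial}$]
Set $\rho=|u|^2$, $J=\im(\overline u\nabla u)$ and
$S_{jk}=\re(\partial_j\overline u\,\partial_ku)$. These functions belong to
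$C([0,T],L^1(\R^N))$, and so do $\nabla\rho$ and $|u|^r$. In the sense of
distributions,
\begin{equation} \label{laws}
\partial_t\rho=-2\partial_jJ_j,\qquad
\partial_tJ_k=-2\partial_jS_{jk}+\frac12\partial_k\Delta\rho
+\frac\alpha r\partial_k|u|^r .
\end{equation}
To see this, let $u_n$ and $F_n$ be the convolutions in $x$ of $u$ and
$F=|u|^\alpha u$ with a sequence of mollifiers. Then $u_n$ is $C^1$ in $t$ with
values in every $H^\ell(\R^N)$, and $\partial_tu_n=i\Delta u_n+iF_n$. Direct
differentiation gives~\eqref{laws} for $u_n$, with the additional term
$-2\im(\overline{u_n}F_n)$ in the first equation, and with
\begin{equation*}
\partial_k\re(\overline{u_n}F_n)-2\re(\overline{F_n}\partial_ku_n)
\end{equation*}
in place of the last term of the second one. Now $u_n\to u$ in $C([0,T],H^1)$
and in $L^q((0,T),W^{1,r})$, while $F_n\to F$ in $C([0,T],L^{r'})$. Since
$\overline uF=|u|^r$ and $\re(\overline F\partial_ku)=\frac1r\partial_k|u|^r$,
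we obtain~\eqref{laws} in the limit.

Let $Y$ be the Banach space of the $C^3$ functions on $\R^N$ which are bounded
together with their derivatives of order $\le3$. As all the densities are in
$C([0,T],L^1)$, a cut-off argument shows that~\eqref{laws} may be tested against
any element of $Y$. Thus $J_k\in C^1([0,T],Y^*)$, and the function
$X_k=\partial_kh\star\rho$ belongs to $C^1([0,T],Y)$, with
$\partial_tX_k=-2\partial_j\partial_kh\star J_j$. Therefore $Z=\int J_kX_k$ is
$C^1$, and
\begin{equation*}
Z'=\int\Bigl[2S_{jk}\partial_jX_k-\frac12\rho\,\Delta\partial_kX_k
+J_k\partial_tX_k-\frac\alpha r|u|^r\partial_kX_k\Bigr].
\end{equation*}
Since $\partial_kX_k=\Delta h\star\rho$, the last term is the last term
of~\eqref{ident}. In the second term, we write
$\Delta\partial_kX_k=\partial_j(\partial_j\partial_kh\star\partial_k\rho)$ and
integrate by parts. The first three terms then add up to
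\begin{equation} \label{kin}
\iint\partial_j\partial_kh(x-y)\Bigl[2S_{jk}(x)\rho(y)
+\frac12\partial_j\rho(x)\partial_k\rho(y)-2J_j(x)J_k(y)\Bigr].
\end{equation}
On the other hand, for every real symmetric matrix $H$,
\begin{equation*}
HG\cdot\overline G=H_{jk}\Bigl[S_{jk}(x)\rho(y)+\rho(x)S_{jk}(y)
+2\re\bigl((\overline u\partial_ju)(x)(\overline u\partial_ku)(y)\bigr)\Bigr].
\end{equation*}
Take $H=\nabla^2h(x-y)$, which is unchanged when $x$ and $y$ are exchanged, and
note that $\overline u\nabla u=\frac12\nabla\rho+iJ$. It follows
that~\eqref{kin} equals $\iint\nabla^2h(x-y)\,G\cdot\overline G$, which
proves~\eqref{ident}.
\end{proof}

\end{document}
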